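\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Sf}{\mathbb{S}}
\newcommand*{\dR}{\dot{\mathbb{R}}^n}
\newcommand*{\closure}[1]{\overline{#1}}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[John domains and bounded turning]{Generalized John domains and
homological bounded turning: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Goldstein, Grochulska, Guo,
Koskela and Nandi on generalized John domains. Their characterization by
homological bounded turning of the complement is derived from Alexander duality
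and one Mayer--Vietoris sequence, without the theory of joinability.

Their counterexample to the homotopical version is replaced by a bi-Lipschitz
ball, obtained by lifting one smooth solid torus from $\Sf^2\times\Sf^1$. This
requires no limit of homeomorphisms, no diagram and no construction of uniform
curves.
\end{abstract}

\maketitle

\section{Introduction and main results}

A domain is \emph{John} if any two of its points are joined by a curve whose
distance to the boundary is at least a fixed multiple of its distance to the
nearer endpoint. The notion goes back to John \cite{j61} and to Martio and
Sarvas \cite{ms79}. N\"akki and V\"ais\"al\"a \cite{nv91} recognized the John
domains among simply connected planar domains in two ways: by the connectivity
condition LLC-2, and by bounded turning of the complement. Guo and Koskela
\cite{gk14} then allowed a nonlinear function $\varphi$ in place of the John
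constant.

Goldstein, Grochulska, Guo, Koskela and Nandi proved the following version in
all dimensions. The terms are explained in Section~\ref{sec:def}.

\begin{theorem}[{\cite[Theorem 1.2]{gggkn}}]\label{thm:char}
Let $n\ge2$. Suppose that a domain $\Omega\subsetneq\R^n$, bounded or not, has
the ball separation property, is locally collared along its boundary, and
satisfies $H^1(\closure\Omega)=0$. Then each of the following implies the other
two, quantitatively:
\begin{itemize}
\item[1)] $\Omega$ is $(0,\varphi)$-John;
\item[2)] $\Omega$ is $\varphi$-LC-2;
\item[3)] $U=\dR\setminus\closure\Omega$ is homologically
$(n-2,\varphi)$-bounded turning.
\end{itemize}
\end{theorem}

The proof in \cite{gggkn} runs through V\"ais\"al\"a's theory of homological and
cohomological joinability \cite{v97}. It needs nonlinear versions of his metric
duality theorem, of five further results from \cite{v97}, and of a theorem of
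Yang \cite{y09} comparing $\Omega$ with $\closure\Omega$. For most of these the
reader is referred to the proofs in the linear case.

We use none of these results. We work instead with locally constant functions on
$\closure\Omega\setminus B$, where $B$ is a ball. Modulo constants, they form
the group $H_{n-2}(U\cap B)$, and they pass between $\Omega$ and
$\closure\Omega$ by continuity. This gives the equivalence of 2) and 3). The
idea of combining Alexander duality with a Mayer--Vietoris sequence is
V\"ais\"al\"a's \cite{v97}; the point here is that the one case needed takes a
few lines and can be applied as it stands. The implication from 1) to 2) needs
no homology, only a detour along a sphere. For its converse we keep the short
argument of \cite{gggkn}.

The second main theorem of \cite{gggkn} says that homotopy cannot take the place
of homology in 3).

\begin{theorem}[{\cite[Theorem 1.3]{gggkn}}]\label{thm:ex}
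There is a domain $\Omega\subset\R^3$ such that, with
$U=\R^3\setminus\closure\Omega$,
\begin{enumerate}
\item $\closure\Omega$ is homeomorphic to a closed ball;
\item $\Omega$ is uniform;
\item $U$ is homologically $(1,C)$-bounded turning for some $C>1$;
\item there is no $C>1$ for which $U$ is homotopically $(1,C)$-bounded turning.
\end{enumerate}
\end{theorem}

In \cite{gggkn} the domain is an Alexander horned ball. It is built in
infinitely many stages, uniform curves are traced through its tree of horns, and
the fundamental group of its complement is quoted from the literature. We
construct a bi-Lipschitz image of a round ball whose complement is not simply
connected, so that (1) and (2) are automatic.

Such balls are known to exist. Metric versions of the wild balls of Fox and
Artin \cite{fa48} go back to Gehring \cite{g68}; see also Martin \cite{m85} and
the introduction of MacManus \cite{mm96}. It is also known that a Fox--Artin arc
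arises by lifting Mazur's knot \cite{m61} from $\Sf^2\times\Sf^1$; see Medvedev
and Pochinka \cite{mp17}. The argument of Fox and Artin reads an infinite group
presentation off a diagram and then finds a representation in the alternating
group $A_5$. We reverse the order: we start with an obvious representation in
$A_5$ and fit a knot to it, following the idea of Johnson's construction of knots
with a prescribed quotient group \cite{j80}. The group of the knot is never
computed, and the metric estimate follows from compactness.

\subsection*{Notation and structure}
Closures and boundaries are taken in the sphere $\dR=\R^n\cup\{\infty\}$.
Distances are Euclidean, with $\infty$ infinitely far from every other point. We
write $B(a,r)$ for an open ball and $d(w)$ for $d(w,\partial\Omega)$. The groups
$H_k$ are reduced singular homology, and $H^k$ is Alexander--Spanier cohomology,
both over $\Z$. Thus $H^0(A)$ is the group of locally constant functions
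$A\to\Z$. The support of a chain $g$ is $|g|$. An implication is
\emph{quantitative} if it turns $\varphi$ into a function bounded by
$c_1\varphi(c_2r)+c_3r$ for some constants $c_i$. Our constants depend at most
on the ball separation constant.

Section~\ref{sec:def} contains the definitions and the standard facts that we
use. Theorems~\ref{thm:char} and~\ref{thm:ex} are proved in
Sections~\ref{sec:char} and~\ref{sec:ex}. The appendix shows that no collar is
needed at the point $\infty$.

\section{Preliminaries and definitions}\label{sec:def}

Throughout, $\varphi\colon[0,\infty)\to[0,\infty)$ is continuous and increasing,
with $\varphi(0)=0$ and $\varphi(r)\ge r$, and we put $\varphi(\infty)=\infty$.
A constant $C$ in place of $\varphi$ stands for $\varphi(r)=Cr$.

\subsubsection*{John and uniform domains}
A domain $\Omega$ is \emph{$(0,\varphi)$-John} if each reduced $0$-cycle $z$ in
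$\Omega$ bounds a chain $g$ in $\Omega$ with $d(w,|z|)\le\varphi(d(w))$ for all
$w\in|g|$. Equivalently, any $x,y\in\Omega$ are joined by a path $\gamma$ in
$\Omega$ with
\begin{equation}\label{eq:john}
\min\{|w-x|,|w-y|\}\le\varphi(d(w))\qquad\text{for all }w\in\gamma.
\end{equation}
Indeed, the support of a chain bounded by $y-x\ne0$ contains a path from $x$ to
$y$, and every reduced $0$-cycle $z$ is a sum of cycles $y-x$ with $x,y\in|z|$.

A domain is \emph{uniform} if, for some $A\ge1$, any two of its points $x,y$ are
joined in it by a curve of length at most $A|x-y|$, each point $w$ of which cuts
off an initial or terminal part of length at most $Ad(w)$. By \eqref{eq:john},
such a domain is $(0,A)$-John. Round balls are uniform.

\subsubsection*{Local connectivity}
A domain $\Omega$ is \emph{$\varphi$-LC-2} if, for all $a\in\R^n$ and $r>0$, any
two points of $\Omega\setminus B(a,\varphi(r))$ are joined by a path in
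$\Omega\setminus B(a,r)$. Joining by continua gives a quantitatively equivalent
notion, since a continuum in $\Omega\setminus B(a,2r)$ lies in one component of
the open set $\Omega\setminus\closure B(a,r)$.

\subsubsection*{Ball separation}
A \emph{quasihyperbolic geodesic} minimizes $\int_\gamma ds/d(w)$ among curves in
$\Omega$ with given endpoints. One exists for every pair of points of a domain
$\Omega\subsetneq\R^n$ \cite[Lemma 1]{go79}. The \emph{ball separation property}
with constant $C\ge1$ (cf.\ \cite{bk95}) means that, whenever $w$ lies on such a
geodesic from $x$ to $y$, every path from $x$ to $y$ in $\Omega$ meets
$B(w,Cd(w))$.

\subsubsection*{Bounded turning}
An open set $U\subset\dR$ is \emph{homologically $(k,\varphi)$-bounded turning}
if every $k$-cycle $z$ in $U$ is the boundary of a chain $g$ in $U$ with
$\diam|g|\le\varphi(\diam|z|)$. In the \emph{homotopical} version, cycles are
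replaced by maps $\Sf^k\to U$ and chains by their extensions to the closed
$(k+1)$-ball. For $k=1$ it forces every loop in $U$ to be contractible in $U$.

\subsubsection*{Local collars}
A domain $\Omega$ is \emph{locally collared} along its boundary if every
boundary point has a neighborhood $W$ in $\closure\Omega$ with a homeomorphism
onto $\{|x|<1,\ x_n\ge0\}$ that takes $W\cap\Omega$ onto $\{|x|<1,\ x_n>0\}$.
(The requirement on $W\cap\Omega$ is implicit in \cite{gggkn}. It excludes a
disk with a slit tangent to its boundary, for which 3) holds linearly and 2)
does not.) We use only the following consequence:
\begin{equation}\label{eq:collar}
\parbox{0.8\textwidth}{every point of $\closure\Omega$ has arbitrarily small open
neighborhoods $W$ in $\closure\Omega$ for which $W\cap\Omega$ is connected.}
\end{equation}

\subsubsection*{Two facts from algebraic topology}
For these see \cite[Chapter 6]{s66} or \cite[Chapter VIII]{d72}. First, any two
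compact subsets of $\dR$ have an exact Mayer--Vietoris sequence in $H^*$.
Second, for $n\ge2$ and nonempty compact $A\subset\dR$, Alexander duality gives
an isomorphism
\begin{equation}\label{eq:alex}
H^1(A)\cong H_{n-2}(\dR\setminus A).
\end{equation}
Both are natural with respect to inclusions of the compact sets.

\section{Proof of Theorem \ref{thm:char}}\label{sec:char}

\begin{lemma}\label{lem:dual}
Let $X\subset\dR$ be nonempty, compact and connected, with $H^1(X)=0$, and let
$U=\dR\setminus X$. For open balls $B\subset B'$ in $\R^n$, the following are
equivalent:
\begin{itemize}
\item[(a)] every $(n-2)$-cycle in $U\cap B$ bounds in $U\cap B'$;
\item[(b)] every locally constant function $X\setminus B\to\Z$ is constant on
$X\setminus B'$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $D=\dR\setminus B$ is compact and contractible, and
$X\cap D=X\setminus B$. In the exact sequence
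\[
H^0(X)\oplus H^0(D)\to H^0(X\setminus B)\to H^1(X\cup D)\to
H^1(X)\oplus H^1(D)=0,
\]
the image of the first map consists of the constant functions. The complement of
$X\cup D$ is $U\cap B$, so \eqref{eq:alex} yields
\[
H^0(X\setminus B)/\{\text{constants}\}\cong H_{n-2}(U\cap B).
\]
The same holds for $B'$. By naturality, restriction to $X\setminus B'$ on the
left corresponds to inclusion into $U\cap B'$ on the right. Conditions (b) and
(a) say that these two maps vanish.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:char}}]
Put $X=\closure\Omega$. In each implication we assume the first condition with
$\varphi$ and obtain the second with the function $\psi$ indicated.

\smallskip
$1)\Rightarrow2)$, with $\psi(r)=\varphi(2r)+r$. Join
$x,y\in\Omega\setminus B(a,\psi(r))$ by a path $\gamma$ satisfying
\eqref{eq:john}. If $\gamma$ misses $B(a,r)$, we are done. If
$w\in\gamma\cap B(a,r)$, then \eqref{eq:john} gives $\varphi(d(w))>\varphi(2r)$.
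Hence $d(w)>2r$, and so $\closure B(a,r)\subset\Omega$. Now replace the part of
$\gamma$ between its first and last points in $\closure B(a,r)$ by a path on the
sphere $\partial B(a,r)$.

\smallskip
$2)\Rightarrow1)$, with $\psi(r)=\varphi(Cr)$. Let $w$ lie on a quasihyperbolic
geodesic from $x$ to $y$. By ball separation, $x$ and $y$ cannot be joined in
$\Omega\setminus B(w,Cd(w))$. By 2), one of them lies in $B(w,\varphi(Cd(w)))$.
This is \eqref{eq:john} for $\psi$.

\smallskip
$2)\Rightarrow3)$, with $\psi(r)=4\varphi(2r)$. Let $z$ be an $(n-2)$-cycle in
$U$ and let $r=\diam|z|$. If $r=0$, then $z$ bounds in $|z|$. If $r=\infty$, it
suffices to note that $H_{n-2}(U)=0$ by \eqref{eq:alex}. Otherwise choose
$a\in|z|$ and put $B=B(a,2r)$ and $B'=B(a,2\varphi(2r))$. A locally constant
function on $X\setminus B$ is constant along paths, so by 2) it is constant on
$\Omega\setminus B(a,\varphi(2r))$. It is then constant on the closure of this
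set, which contains $X\setminus B'$. By Lemma~\ref{lem:dual}, $z$ bounds in
$U\cap B'$, a set of diameter at most $\psi(r)$.

\smallskip
$3)\Rightarrow2)$, with $\psi(r)=\varphi(4r)+2r$. Put $B=B(a,2r)$ and
$B'=B(a,\psi(r))$. A nonzero $(n-2)$-cycle $z$ in $U\cap B$ bounds a chain $g$
in $U$ with $\diam|g|\le\varphi(4r)$. Since $|z|\subset|g|$, we have
$|g|\subset B'$. So (a) of Lemma~\ref{lem:dual} holds, and therefore (b) holds.

Given $x,y\in\Omega\setminus B'$, let
$u\colon\Omega\setminus\closure B(a,r)\to\{0,1\}$ be the characteristic function
of the component containing $x$. For each $W\subset X\setminus\closure B(a,r)$
as in \eqref{eq:collar}, the function $u$ is constant on $W\cap\Omega$; extend
it to $W$ by this constant. The extensions agree on overlaps because $\Omega$ is
dense in $X$. They define a locally constant function on
$X\setminus\closure B(a,r)\supset X\setminus B$. By (b), $u(y)=u(x)=1$. Thus $x$
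and $y$ lie in one component of the open set $\Omega\setminus\closure B(a,r)$,
and a path joins them there.
\end{proof}

Note that the chain $1)\Rightarrow2)\Rightarrow3)$ used neither ball separation
nor collars.

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

Let $M\cong\Sf^2\times\Sf^1$ be the quotient of $\R^3\setminus\{0\}$ by
$x\sim2x$, and let $p$ be the covering map. We identify $\pi_1(M)=H_1(M)$ with
$\Z$ so that $1$ corresponds to the deck transformation $x\mapsto2x$.

\subsubsection*{A knot in $M$}
Knots and links are smooth and oriented. A \emph{meridian} is a small loop going
once around a strand in the positive direction, joined to the base point by some
path.

\begin{lemma}\label{lem:knot}
There is a knot $K\subset M$ of homology class $1$ such that
$\pi_1(M\setminus K)$ is not abelian.
\end{lemma}

\begin{proof}
Call a link $L\subset M$ \emph{good} if its total homology class is $1$ and
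there is a surjective homomorphism $\rho\colon\pi_1(M\setminus L)\to A_5$ taking
all meridians to $3$-cycles.

Good links exist. Take five circles $\{q_i\}\times\Sf^1$, three oriented
positively and two negatively. Their complement has fundamental group
$\langle m_1,\dots,m_5\mid m_1\cdots m_5=1\rangle\times\Z$, where $m_i$ encircles
$q_i$. Send the factor $\Z$ to the identity and $m_1,\dots,m_5$ to
\[
(123),\quad(123),\quad(123),\quad(345),\quad(345)^{-1}.
\]
These elements have product $1$ and generate $A_5$.

It remains to show that two components of a good link $L$ can be merged. Join
them by an arc $\alpha$ that otherwise misses $L$, and put the base point on
$\alpha$. Let $\mu_1,\mu_2$ be the meridians at its two ends, joined to the base
point along $\alpha$. Inserting a loop into $\alpha$ at the base point
conjugates $\mu_2$ by that loop. Since $\rho$ is onto and all $3$-cycles are
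conjugate in $A_5$, we can arrange that $\rho(\mu_1)=\rho(\mu_2)=:c$. By general
position, we may still take $\alpha$ to be smoothly embedded. Thicken it to a
closed ball $Q$ that meets $L$ in a standard unknotted pair of arcs $T$. Then
$\pi_1(Q\setminus T)$ is freely generated by $\mu_1,\mu_2$. We move the base
point to $\partial Q$ within $Q\setminus T$.

Replace $T$ by a pair $T'$ of disjoint arcs in $Q$ that agree with $T$ near
$\partial Q$, but lead from the entry point of each old arc to the exit point of
the other. The new link $L'$ has one component fewer. It has the same homology
class, since the change takes place in a ball.

The group $H_1(Q\setminus T')$ is free abelian on the meridians of the two arcs,
so there is a homomorphism $\pi_1(Q\setminus T')\to\langle c\rangle$ taking every
meridian to $c$. It agrees with $\rho$ on $\pi_1(\partial Q\setminus T)$, because
this group is generated by loops around the four punctures, which are meridians
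of both $T$ and $T'$. By van Kampen's theorem it combines with the restriction
of $\rho$ to the outside of $Q$ into a homomorphism
$\rho'\colon\pi_1(M\setminus L')\to A_5$. The inside and the outside of $Q$ have
the same images under $\rho'$ as under $\rho$, so $\rho'$ is onto. Meridians
still go to $3$-cycles. Thus $L'$ is good, and four such steps produce $K$.
\end{proof}

\subsubsection*{Construction of $\Omega$}
We now lift a tubular neighborhood of $K$ to $\R^3$.

\begin{proposition}\label{prop:ball}
There is a bi-Lipschitz embedding $G$ of a closed round $3$-ball into $\R^3$ such
that the complement of its image contains a noncontractible loop.
\end{proposition}

\begin{proof}
Let $E=\{x\in\R^3:x_3\ge0\}$. Then $p(E\setminus\{0\})$ is a solid torus, the
product of a hemisphere and $\Sf^1$, and its core has class $1$. Since $M$ is
orientable, there is a diffeomorphism of this solid torus onto a closed tubular
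neighborhood $N$ of $K$, taking the oriented core to $K$. As $K$ also has class
$1$, it lifts to a diffeomorphism
\[
F\colon E\setminus\{0\}\to p^{-1}(N)\qquad\text{with}\qquad F(2x)=2F(x).
\]
With $F(0)=0$, the map $F$ is continuous and injective on $E$.

The ratio $|F(x)-F(y)|/|x-y|$ does not change when both points are doubled. To
bound it, we may therefore restrict to the compact set of pairs with
$|y|\le|x|$ and $1\le|x|\le2$. There it stays away from $0$ and $\infty$: near
the diagonal because $F$ is a smooth immersion off the origin, and elsewhere
because $F$ is continuous and injective. So $F$ is bi-Lipschitz.

The group $\pi_1(M\setminus N)\cong\pi_1(M\setminus K)$ contains a nontrivial
commutator. A loop representing it is contractible in $M$, so it lifts to a loop
$\gamma$ in $p^{-1}(M\setminus N)=\R^3\setminus F(E)$. This loop is not
contractible in $\R^3\setminus F(E)$, since a contraction would project to one
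in $M\setminus N$.

Finally, we make the sets bounded by inversions $I_a(x)=(x-a)/|x-a|^2$, which
satisfy
\[
|I_a(x)-I_a(y)|=\frac{|x-y|}{|x-a|\,|y-a|}.
\]
Fix $a\notin E$ and $b\notin F(E)\cup\gamma$. For $x\in E$, both $|x-a|$ and
$|F(x)-b|$ are comparable to $1+|x|$. Hence $G=I_b\circ F\circ I_a^{-1}$,
extended continuously by $G(0)=0$, is bi-Lipschitz on the closed round ball
$I_a(E)\cup\{0\}$. The complement of its image contains $I_b\circ\gamma$ and is
mapped by $I_b^{-1}$ into $\R^3\setminus F(E)$. So $I_b\circ\gamma$ is not
contractible in that complement.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ex}}]
Let $\Omega$ be the image of the open ball under $G$. By invariance of domain,
$\Omega$ is a domain whose boundary is the image of the boundary sphere, and (1)
holds. The map $G$ changes distances, lengths and distances to the boundary by
bounded factors, so (2) follows from the uniformity of the round ball.
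Proposition~\ref{prop:ball} gives (4).

By (1) and (2), $H^1(\closure\Omega)=0$ and $\Omega$ is $(0,A)$-John for some
$A$. The implications $1)\Rightarrow2)\Rightarrow3)$ of Section~\ref{sec:char}
show that $U\cup\{\infty\}$ is homologically $(1,C)$-bounded turning for some
$C>1$. A nonzero cycle in $U$ has finite diameter, so the chain provided for it
has finite diameter and misses $\infty$. This proves (3).
\end{proof}

\section*{Appendix}

If $\Omega$ is unbounded, one may wish to assume collars only at the finite
boundary points. Theorem~\ref{thm:char} remains true with the same functions
$\psi$. Collars entered only in the extension of $u$ in $3)\Rightarrow2)$, which
now gives a locally constant function on
$(X\cap\R^n)\setminus\closure B(a,r)$. We check that it is constant near
$\infty$, so that it extends to that point too.

Choose a continuous $\chi\colon\R^n\to[0,1]$ equal to $0$ on $B(a,2r)$ and to
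$1$ outside $B(a,3r)$. Then $v=\chi u$, extended by zero, is continuous on
$X\cap\R^n$. The map $e^{2\pi iv}$ equals $1$ near $\infty$, so it extends
continuously to $X$. For a compact metric space $X$, the group $H^1(X)$ is the
group of homotopy classes of maps $X\to\Sf^1$ \cite{b34}. Since it vanishes,
$e^{2\pi iv}=e^{2\pi ih}$ for some continuous $h\colon X\to\R$. The difference
$v-h$ is continuous and integer-valued on the connected set $X\cap\R^n$, hence
constant. Thus $u$ has a limit at $\infty$, and being integer-valued it is
constant near $\infty$.

\end{document}
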